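\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\sh}{\mathsf s}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[1]{\langle#1\rangle}

\title[Bounded multipliers of Hankel operators]{Bounded multipliers of Hankel operators on $L^p(\R_+)$ and the failure of Nehari's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for $1<p\ne2<\infty$, every bounded multiplier of the space $Hank_p(\R_+)$ of Hankel operators on $L^p(\R_+)$ is $p$-completely bounded, with the same norm. Hence the symbols of bounded multipliers are exactly the continuous functions of the form $m(s+t)=\ip{\alpha(s),\beta(t)}$, with $\alpha$ bounded in $L^p$ and $\beta$ bounded in $L^{p'}$. For $p=2$ this is false, and we characterise the bounded multipliers, that is, the Fourier multipliers of $H^1(\R)$, by a local version of the same factorisation. We also show that Nehari's theorem fails on $\ell^p$ and on $L^p(\R_+)$ for $1<p\ne2<\infty$, and that the loss is exactly logarithmic.
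\end{abstract}
\maketitle

\section{Introduction}

Fix conjugate indices $1<p,p'<\infty$. Extend functions on $\R_+$ by zero, and write $\tau_uf=f(\cdot-u)$. The space $Hank_p(\R_+)$ consists of those $T\in B(L^p(\R_+))$ for which $\ip{T\tau_uf,g}=\ip{Tf,\tau_ug}$ whenever $u>0$, $f\in L^p(\R_+)$ and $g\in L^{p'}(\R_+)$. It contains the reflections $\theta_u\colon f\mapsto f(u-\cdot)$. A multiplier with symbol $m\colon\R_+^*\to\C$ is a $w^*$-continuous operator $T_m$ on $Hank_p(\R_+)$ with $T_m(\theta_u)=m(u)\theta_u$ for every $u>0$.

Arnold, Le Merdy and Zadeh \cite{ALZ2} identified $Hank_p(\R_+)$ with the dual of a half-line Fig\`a-Talamanca--Herz algebra $A_p(\R_+)$. They then proved that a continuous $m$ defines a \emph{$p$-completely bounded} multiplier if and only if
\begin{equation}\label{fact}
m(s+t)=\ip{\alpha(s),\beta(t)}\qquad\text{for a.e. }(s,t)\in\R_+^2,
\end{equation}
for some $\alpha\in L^\infty(\R_+;L^p(\Omega))$ and $\beta\in L^\infty(\R_+;L^{p'}(\Omega))$. The case $p=2$ goes back to \cite[Chapter 6]{Pis1} and \cite{ALZ1}. In that case the multipliers are the Fourier multipliers of $H^1(\R)$. These need not be completely bounded, and \cite{ALZ1} records that no characterisation of them was known.

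Our main result, Theorem \ref{main}, removes the hypothesis of $p$-complete boundedness for all $p\ne2$. \emph{Every bounded multiplier of $Hank_p(\R_+)$ satisfies \eqref{fact}, and $\norm{T_m}_{p-cb}=\norm{T_m}$.} On amenable groups such statements come from bounded approximate identities (see \cite[Section 8]{Daws}). The reason here is different, and the statement is false both for $p=2$ and for Hankel operators on $\ell^p$. The proof encodes an arbitrary matrix in the small scales of one scalar Hankel operator.

Theorem \ref{two} settles the remaining exponent. A continuous $m$ is a Fourier multiplier of $H^1(\R)$ if and only if a factorisation \eqref{fact} holds on each of the strips $\{s>r>t>0\}$, with bounds independent of $r$. Thus the bounded multipliers of $Hank_p(\R_+)$ are described for all $1<p<\infty$.

We also determine how far the duality theorem of \cite{ALZ2} is from Nehari's theorem \cite{Neh}, which says that a bounded Hankel operator on $\ell^2$ is a corner of a bounded convolution operator. The analogous question for $\ell^p$ is raised in \cite[Chapter 2]{BS}; see also \cite[Remark 3.2]{ALZ2}. The answer is negative for $1<p\ne2<\infty$. Theorems \ref{nehari} and \ref{nehariR} show that the corners of convolution operators are not even norm dense in the Hankel operators, and that the best constant for kernels supported in $[1,N]$ is of order $\log N$. The upper bound uses a known device (see \cite{Haase}); the matching lower bound is the new part. We do not determine how its constant depends on $p$.

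Section 2 fixes notation and states the results that we quote. Section 3 treats $\ell^p$. Section 4, which is independent of Section 3, constructs the convolution operators needed for the main theorem. The results on the half-line are in Section 5.

\section{Preliminaries}

All pairings are bilinear, and $\check f(x)=f(-x)$. On a discrete abelian group we put $\ip{u,F}=\sum_xu(x)F(x)$, so that $\ip{u,f*g}=\ip{u*\check f,g}$. We write $C_u$ for convolution by $u$ and $\norm u_{\M_p}$ for its norm on $\ell^p$. Then
$$
\norm u_p\le\norm u_{\M_p}=\norm{\check u}_{\M_p}=\norm u_{\M_{p'}} .
$$
The norm of a tensor product of operators between $\ell^p$-spaces is the product of their norms. For $c\colon\N=\{0,1,\dots\}\to\C$, let $H_c=[c(i+j)]_{i,j\ge0}$. This matrix is symmetric, so it has the same norm on $\ell^p$ and $\ell^{p'}$. The bounded ones form the space $Hank_p(\N)$.

For $X\in\{\N,\Z,\R_+,\R\}$, let $A_p(X)$ be the space of sums $\sum_nf_n*g_n$ with $f_n\in L^p(X)$ and $g_n\in L^{p'}(X)$, normed by $\inf\sum_n\norm{f_n}_p\norm{g_n}_{p'}$. For $X=\Z$ or $\R$, its dual is the space $\M_p(X)$ of bounded convolution operators, with $\ip{S,f*g}=\ip{S\check f,g}$; see \cite{Der}. Likewise $|\ip{c,F}|\le\norm{H_c}\norm F_{A_p(\N)}$ for finitely supported $F$, by \cite[Lemma 3.1]{ALZ2}. Herz's identity
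$$
(a*b)\cdot(f*g)=\int_X(a\,\tau_uf)*(b\,\tau_{-u}g)\,du
$$
and H\"older's inequality give, for $(X,X_+)=(\Z,\N)$ or $(\R,\R_+)$,
\begin{equation}\label{ideal}
\norm{\Theta F}_{A_p(X_+)}\le\norm\Theta_{A_p(X_+)}\norm F_{A_p(X)} .
\end{equation}

The next statement collects Theorems 2.5, 4.1 and 4.6, Remark 4.4 and Lemma 4.5 of \cite{ALZ2}, where $p$-complete boundedness is also defined.

\begin{thm}\label{ALZ}
Let $1<p<\infty$ and $C\ge0$.
\begin{itemize}
\item[(1)] $Hank_p(\R_+)=A_p(\R_+)^*$ isometrically, with $\ip{T,f*g}=\ip{Tf,g}$.
\item[(2)] A function $m$ is the symbol of a multiplier with $\norm{T_m}\le C$ if and only if $F\mapsto mF$ has norm at most $C$ on $A_p(\R_+)$. Such an $m$ is bounded and continuous.
\item[(3)] For bounded continuous $m$, the following are equivalent: $m$ is the symbol of a multiplier with $\norm{T_m}_{p-cb}\le C$; \eqref{fact} holds with $\norm\alpha_\infty\norm\beta_\infty\le C$; and
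$$
\norm{[m(s_i+t_j)a_{ij}]}_{B(\ell^p_n)}\le C\norm{[a_{ij}]}_{B(\ell^p_n)}
$$
for all $n$, all $s_i,t_j>0$ and all matrices $[a_{ij}]$.
\end{itemize}
\end{thm}

For $p=2$ we use two classical theorems. The first is Bonsall's \cite{Bon}, carried to the half-line by the Laguerre basis. With $e_z(t)=(2\operatorname{Re}z)^{1/2}e^{-zt}$, there is an absolute constant $C_1$ such that
\begin{equation}\label{bonsall}
\norm T\le C_1\sup_{\operatorname{Re}z>0}\norm{Te_z}_2,\qquad T\in Hank_2(\R_+).
\end{equation}
The second is Maurey's \cite[Th\'eor\`eme 2]{Mau}. If $\mu_l\in L^1(\R)$ satisfy $\norm{(\sum_l|a_l\mu_l|^2)^{1/2}}_1\le C\norm a_2$ for all finitely supported $a$, then there is a probability density $\nu$ with $\int|\mu_l|^2/\nu\le C^2$ for all $l$ (where $0/0=0$).

\section{Hankel operators on $\ell^p$ and their extensions}

An \emph{extension} of $c\colon\N\to\C$ is any $b\in\M_p(\Z)$ with $b|_\N=c$. Let $K_p(N)$ be the least $K$ such that every $c$ supported in $[0,N]$ has an extension with $\norm b_{\M_p}\le K\norm{H_c}$. Nehari's theorem gives $K_2(N)=1$.

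In the two lemmas below, $1<p<2$ and $\varepsilon=(2-2^{p-1})/(1+2^{p+1})>0$. The first provides one-sided factors for a Riesz product. Nothing of the kind exists for $p=2$.

\begin{lem}\label{tangent}
For every integer $L\ge1$ there are $\varepsilon_L\ge\varepsilon$ and a function $A_L$ supported in $[-L,L]$ with the following properties.
\begin{itemize}
\item[(a)] $\Phi_L=\delta_0+\varepsilon_L\delta_1$ is a convex combination of functions $f*g$, where $\norm f_p=\norm g_{p'}=1$ and $f,\check g$ are supported in $[0,L]$.
\item[(b)] $A_L(0)=-1$, $|A_L|\le1/\varepsilon$ and $\ip{A_L,\Phi_L}=-1/(L+1)$.
\item[(c)] $\norm{\delta_0+tA_L}_{\M_p}\le1+(3Lt/\varepsilon)^2$ for all $t\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
Put $Jf=\bar f|f|^{p-2}$ and $\Psi_f(n)=\sum_xf(x+n)Jf(x)$. Let $S_L$ be the convex hull of the $\Psi_f$ with $\norm f_p=1$ and $f$ supported in $[0,L]$. It is a compact subset of the affine space of functions on $[-L,L]$ equal to $1$ at $0$. For $0<n\le L$,
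$$
\Psi_{\delta_0+2\delta_n}+2^{p-1}\Psi_{\delta_0-\delta_n}=(1+2^{p+1})(\delta_0+\varepsilon\delta_n).
$$
Reflecting or modulating $f$ reflects or modulates $\Psi_f$. Hence $\delta_0+\zeta\delta_n\in S_L$ whenever $0<|n|\le L$ and $|\zeta|\le\varepsilon$. In particular $\delta_0$ is an interior point of $S_L$.

Let $\varepsilon_L$ be maximal with $\Phi_L\in S_L$. Then (a) holds and $\Phi_L$ is a boundary point. So there is $B$, supported in $\{0<|n|\le L\}$, with
$$
\operatorname{Re}\ip{B,\Psi}\le1=\operatorname{Re}\ip{B,\Phi_L},\qquad\Psi\in S_L.
$$
Testing on $\delta_0+\zeta\delta_n$ gives $|B|\le1/\varepsilon$. Testing on the modulations of $\Phi_L$ gives $B(1)=1/\varepsilon_L$. Thus $A_L(n)=-\delta_0(n)+(1-\frac{|n|}{L+1})B(n)$ satisfies (b).

Let $f$ be finitely supported and $f_u=f1_{[u,u+L]}$. Then $\operatorname{Re}\ip{B,\Psi_{f_u}}\le\norm{f_u}_p^p$ and $\sum_u\Psi_{f_u}(n)=(L+1-|n|)_+\Psi_f(n)$. Summing over $u$ yields $\operatorname{Re}\ip{A_L,\Psi_f}\le0$. This says that $T=C_{\check A_L}$ is dissipative: $\operatorname{Re}\ip{Tf,Jf}\le0$. Hence $\norm f_p\le\norm{(I-tT)f}_p$. Replacing $f$ by $(I+tT)f$, we get $\norm{I+tT}\le\norm{I-t^2T^2}$. Since $\norm T\le3L/\varepsilon$, (c) follows.
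\end{proof}

\begin{lem}\label{example}
There are disjointly supported functions $c_k$ on $[1,20^k]$, $k\ge1$, and functions $F_n$ supported in $[0,20^n]$, such that
$$
\sup_n\norm{H_{c_1+\dots+c_n}}<\infty,\qquad\norm{F_n}_{A_p(\Z)}\le1=F_n(0),
$$
and such that $\ip{c_k,F_n}\ge\varepsilon/2$ for $k\le n$ and $\ip{c_k,F_n}=0$ for $k>n$.
\end{lem}

\begin{proof}
Fix an integer $q\ge5$ with $(q-1)(p-1)>1$. For $s\ge1$ put
$$
n_s=2^{(q-1)s-1},\qquad t_s=q/n_s,\qquad\phi_s=\delta_0+t_sA_{2^s}.
$$
For large $s$, Lemma \ref{tangent} gives $\norm{\phi_s}_{\M_p}^{n_s}\le\exp(O(4^{-s}))$ and $\ip{\phi_s,\Phi_{2^s}}^{n_s}\ge1-q2^{-s}$. Also $\norm{\phi_s}_p^p\le(1-t_s)^p+2^{s+1}(t_s/\varepsilon)^p$ and $2^sn_s^{1-p}\to0$. So $\limsup_s\norm{\phi_s}_p^{n_s}\le e^{-q}<2^{-q-1}$. We may thus fix $s_0$ such that
\begin{equation}\label{three}
\prod_{s\ge s_0}\max(1,\norm{\phi_s}_{\M_p})^{n_s}\le2,\qquad\prod_{s\ge s_0}\ip{\phi_s,\Phi_{2^s}}^{n_s}\ge\tfrac12,
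\end{equation}
and such that $t_s\le1$ and $\norm{\phi_s}_{p'}^{n_s}\le\norm{\phi_s}_p^{n_s}\le2^{-q-1}$ for all $s\ge s_0$.

Let $L_j$ be the largest power of $2$ dividing $j$. Set $N_1=1$ and $N_{j+1}=10L_jN_j$. Then $N_k\le20^{k-1}$ and $\sum_{j<k}L_jN_j\le N_k/9$. In particular an integer has at most one representation $\sum_jx_jN_j$ with $|x_j|\le L_j$. Write $\phi^{[N]}=\sum_x\phi(x)\delta_{Nx}$; this has the same $\M_p$-norm as $\phi$.

For $s\ge s_0$ with $2^{qs+1}\le k$, the set
$$
W_{k,s}=\{j:\ 2^{qs}\le k-j<2^{qs+1},\ L_j=2^s\}\subset[1,k-1]
$$
has exactly $n_s$ elements. Let $\psi_{k,j}=\phi_s$ if $j\in W_{k,s}$, and $\psi_{k,j}=\delta_0$ if $j$ lies in none of these sets. Define
$$
d_k=\psi_{k,1}^{[N_1]}*\dots*\psi_{k,k-1}^{[N_{k-1}]},\qquad c_k=\delta_{N_k}*d_k,\qquad F_n=\Phi_{L_1}^{[N_1]}*\dots*\Phi_{L_n}^{[N_n]}.
$$
Then $c_k$ is supported in $[8N_k/9,10N_k/9]$ and $F_n$ in $[0,2N_n]$. By uniqueness of representations and Lemma \ref{tangent}(a), $F_n$ is a convex combination of convolutions of unit vectors of $\ell^p$ and $\ell^{p'}$. By uniqueness again, $\ip{c_k,F_n}=0$ for $k>n$, while for $k\le n$,
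$$
\ip{c_k,F_n}=\varepsilon_{L_k}\prod_{j<k}\ip{\psi_{k,j},\Phi_{L_j}}\ge\varepsilon/2 .
$$

It remains to bound the Hankel operators. Let $r\in\{p,p'\}$, let $a\le k$, and let $f$ be supported in $[-2N_a,2N_a]$. Convolve $f$ with the factors of $d_k$ in increasing order. When we reach a factor with index $j>a$, the current function is supported in $(-N_j/2,N_j/2)$. So this factor multiplies the $\ell^r$-norm by exactly $\norm{\psi_{k,j}}_r$. If $2^{qs+1}\le k-a$, all elements of $W_{k,s}$ exceed $a$. Using \eqref{three} for the other factors, we obtain
$$
\norm{d_k*f}_r\le w_{k-a}\norm f_r,\qquad w_l=2\cdot2^{-(q+1)\nu(l)},
$$
where $\nu(l)=\#\{s\ge s_0:2^{qs+1}\le l\}$. At most $2^{q(s_0+i)+1}$ integers $l\ge0$ have $\nu(l)=i$, so $w\in\ell^1$.

Now split $f\in\ell^p(\N)$ and $g\in\ell^{p'}(\N)$ into pieces $f_a,g_a$ along the blocks $[0,2N_1]$ and $(2N_{a-1},2N_a]$, $a\ge2$. Then $\ip{c_k,f_a*g_b}=0$ unless $\max(a,b)=k$. Hence
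$$
\sum_k|\ip{c_k,f*g}|\le\sum_{a\le k}w_{k-a}\bigl(\norm{f_a}_p\norm{g_k}_{p'}+\norm{f_k}_p\norm{g_a}_{p'}\bigr)\le2\norm w_1\norm f_p\norm g_{p'}
$$
by Young's inequality.
\end{proof}

\begin{thm}\label{nehari}
Let $1<p\ne2<\infty$.
\begin{itemize}
\item[(1)] There is $\kappa_p>0$ such that $\kappa_p\log N\le K_p(N)\le1+\log(N+1)$ for all $N\ge1$.
\item[(2)] The operators $H_c$ for which $c$ has an extension are not norm dense in $Hank_p(\N)$.
\end{itemize}
\end{thm}

\begin{proof}
We may assume $p<2$. As in Landau's classical argument, let $a$ and $b$ be the Taylor coefficients of $(1-z)^{-1/p'}$ and $(1-z)^{-1/p}$, truncated to $[0,N]$. Then $a*b=1$ on $[0,N]$. Moreover $a(x)=\prod_{i=1}^x(1-\frac1{pi})\le(x+1)^{-1/p}$, and similarly $b(x)\le(x+1)^{-1/p'}$. By \eqref{ideal},
\begin{equation}\label{landau}
\norm{1_{[0,N]}F}_{A_p(\N)}\le(1+\log(N+1))\norm F_{A_p(\Z)}
\end{equation}
for $F$ supported in $[0,N]$. For $c$ supported in $[0,N]$ and any $F\in A_p(\Z)$, \eqref{ideal} also gives
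$$
|\ip{c,F}|=|\ip{c,(a*b)F}|\le(1+\log(N+1))\norm{H_c}\norm F_{A_p(\Z)}.
$$
So the extension by zero proves the upper bound in (1).

Since $F_n$ is supported in $\N$, every extension $h$ of $c_1+\dots+c_n$ satisfies $\norm h_{\M_p}\ge\ip{h,F_n}\ge\varepsilon n/2$. Together with $K_p(N)\ge1$, this gives the lower bound.

Finally let $c=\sum_kc_k$, so that $H_c$ is bounded. For $h\in\M_p(\Z)$, \eqref{landau} gives
$$
\varepsilon n/2-\norm h_{\M_p}\le|\ip{c-h,F_n}|\le\norm{H_c-H_{h|_\N}}\,(1+\log(20^n+1)).
$$
Letting $n\to\infty$, we get $\norm{H_c-H_{h|_\N}}\ge\varepsilon/(2\log20)$.
\end{proof}

\begin{rem}\label{discrete}
Let $p<2$ and $I_k=[2^k,2^{k+1})$. If $c(0)=0$, we have the Paley-type estimate
\begin{equation}\label{paley}
\norm{H_c}\le4\Bigl(\sum_k\norm{c1_{I_k}}_1^p\Bigr)^{1/p}.
\end{equation}
Indeed, if $i+j\in I_k$ then $\max(i,j)\in[2^{k-1},2^{k+1})$. Apply Young's inequality for each $k$, and then H\"older's inequality in $k$, separately for $i\ge j$ and $i<j$.

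\smallskip
{\bf (a)} By \eqref{paley}, $c=\sum_{k\ge1}k^{-1}\delta_{2^k}$ defines a compact Hankel operator on every $\ell^p$, $1<p<\infty$. It has no extension for any $p\ne2$. Indeed $\delta_0+\varepsilon\delta_1\in S_1$, so the convolution product of the $\delta_0+\varepsilon\delta_{2^k}$, $1\le k\le n$, lies in the unit ball of $A_p(\Z)$. Its pairing with any extension is $\varepsilon\sum_{k\le n}1/k$.

\smallskip
{\bf (b)} For $p\ne2$, bounded multipliers of $Hank_p(\N)$ need not be $p$-completely bounded. By symmetry take $p<2$. If $m(0)=0$ and $\norm{m1_{I_k}}_{p'}\le1$ for all $k$, then \eqref{paley} gives $\norm{H_{mc}}\le4\norm c_p\le4\norm{H_c}$. So $m$ is the symbol of a multiplier. For each $L$, reserve $2^L$ indices $k$ with $2^k\ge L$, and put $m(2^k+j)=L^{-1/p'}\epsilon_{kj}$ for $0\le j<L$, where the rows of $[\epsilon_{kj}]$ run through all choices of signs. Put $m=0$ elsewhere.

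On $\ell^{p'}$, the matrix $[\epsilon_{kj}]$ has norm $O(2^{L/p'}L^{1/2-1/p'})$ by Khintchine's inequality. Its Schur product with $[m(2^k+j)]$ has norm $2^{L/p'}L^{1-2/p'}$. The ratio is unbounded, so the symmetric matrix $[m(i+j)]$ is a Schur multiplier neither on $B(\ell^{p'})$ nor on $B(\ell^p)$. Now apply \cite[Theorem 3.3]{ALZ2}.
\end{rem}

\section{Columns of convolution operators}

This section proves the following proposition. It produces convolution operators that nearly attain their norms on different inputs but with a common output. For $p=2$ and $n\ge2$ this is impossible, by Plancherel's theorem. For $p<2$ it says that convolution operators fail the analogue of the column--row property studied in \cite{Hartz}.

\begin{prop}\label{fan}
Let $1<p\ne2<\infty$, $n\ge1$ and $\eta>0$. There exist $d\ge1$ and finitely supported functions $u_1,\dots,u_n,v_1,\dots,v_n,w$ on $\Z^d$ such that $\norm{v_j}_p=\norm w_{p'}=1$ and $|\ip{u_j,v_j*w}-1|\le\eta$ for all $j$, and
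\begin{equation}\label{col}
\sum_{j=1}^n\norm{u_j*f}_p^p\le\norm f_p^p,\qquad f\in\ell^p(\Z^d).
\end{equation}
\end{prop}

We first build such operators from commuting nilpotents, and then imitate the nilpotents by convolutions. Let $\sh=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)\in B(\ell^p_2)$. On $(\ell^p_2)^{\otimes R}=\ell^p(\{0,1\}^R)$, let $\sh_i$ be $\sh$ acting on the $i$-th factor.

\begin{lem}\label{model}
Let $1<p\ne2<\infty$, $n\ge1$ and $\eta>0$. There exist $R$, polynomials $U_1,\dots,U_n$ in $\sh_1,\dots,\sh_R$, and unit vectors $x_1,\dots,x_n,y$, such that $U_jx_j=y$ for all $j$ and $\sum_j\norm{U_jf}^p\le(1+\eta)\norm f^p$ for all $f$.
\end{lem}

\begin{proof}
For an integer $r$, put $h(x)=x^{p-1}(r+1-x)$. We claim that there are integers $2\le k\le r$ with
\begin{equation}\label{window}
h(k)>h(1)>h(k+1).
\end{equation}
If $p>2$, take $k=r=2$. If $p<2$, note that for $x>1$ the difference $h(x)-h(1)$ has the sign of $r-\rho(x)$, where $\rho(x)=x-1+(x-1)/(x^{p-1}-1)$. Since $\rho(x)-x\to\infty$, some $k\ge2$ has $\rho(k+1)-\rho(k)>1$. Take an integer $r$ with $\rho(k)<r<\rho(k+1)$. Then $r>k-1$ and \eqref{window} holds. As $h$ is strictly log-concave, $h>h(1)$ on $\{2,\dots,k\}$ and $h<h(1)$ on $\{k+1,\dots,r\}$.

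Identify $\{0,1\}^r$ with the subsets of $\{1,\dots,r\}$. Call \emph{level $j$} the span of the subsets of size $j$. The operator $E_l=\sum_{|I|=l}\prod_{i\in I}\sh_i$ vanishes on level $j$ if $j+l>r$. Otherwise it maps level $j$ to level $j+l$ by a $0$--$1$ matrix with $\binom{r-j}l$ ones in each column and $\binom{j+l}l$ ones in each row. Its norm on level $j$ is therefore attained on constant vectors, and equals
$$
\binom{r-j}l^{1/p}\binom{j+l}l^{1/p'}=\frac1{l!}\prod_{x=j+1}^{j+l}h(x)^{1/p}.
$$
Put $a=E_{k-1}/\norm{E_{k-1}}$ and $b=E_k/\norm{E_k}$. By the choice of $k$ and $r$, there is $\theta<1$ such that $a$ has norm at most $\theta$ on every level except level $1$, and $b$ has norm at most $\theta$ on every level except level $0$. If $z_j$ is the positive constant unit vector of level $j$, then $az_1=bz_0=z_k$.

Take $M$ large and $R=rnM$. Let $U_j$ be the tensor product of $n$ blocks, the $j$-th being $a^{\otimes M}$ and the others $b^{\otimes M}$. Let $x_j$ be the corresponding product of $z_1$'s and $z_0$'s. Then $U_jx_j=z_k^{\otimes nM}=:y$.

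The space is the $\ell^p$-sum of multi-levels $\mathbf l\in\{0,\dots,r\}^{nM}$, and each $U_j$ sends distinct multi-levels into distinct multi-levels. On $\mathbf l$ the norm of $U_j$ is at most $\theta^{\delta}$, where $\delta$ is the Hamming distance from $\mathbf l$ to the multi-level of $x_j$. The multi-levels of the $x_j$ are at mutual distance $2M$, so $\delta<M$ for at most one $j$. Thus $\sum_j\norm{U_jf}^p\le(1+n\theta^{Mp})\norm f^p$.
\end{proof}

The next proof rests on a familiar property of variables with $p$-stable-like tails: in $L^p$, independent copies behave as if they had disjoint supports.

\begin{lem}\label{slot}
Let $1<p\ne2<\infty$ and $\eta>0$. Consider finitely many pairs $(X,Y)$, where $X,Y\colon E\to E'$ act between finite dimensional $\ell^p$-spaces. There exist a finite abelian group $G$ and $\sigma\colon G\to\R$ such that for each pair,
$$
\bigl|\,\norm{X\otimes I+Y\otimes C_\sigma}-\norm{X\otimes I+Y\otimes\sh}\,\bigr|\le\eta .
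$$
\end{lem}

\begin{proof}
The transposes of $\sh$ and $C_\sigma$ are conjugate to $\sh$ and $C_\sigma$ by permutations. So we may assume $p<2$. Constants in $\lesssim$ depend only on $p$ and the given pairs. Put $M=\norm{X\otimes I+Y\otimes\sh}$, so that
\begin{equation}\label{twobytwo}
\norm{Xa}^p+\norm{Ya+Xb}^p\le M^p(\norm a^p+\norm b^p),\qquad a,b\in E.
\end{equation}

Let $P$ be an odd prime. Let $\phi$ be the odd function on $\Z_P$ with $\phi(k)=\gamma k^{-1/p}$ for $1\le k<P/2$, where $\gamma>0$ is chosen so that $|\phi|^p$ has mean $1$. For the uniform probability on $\Z_P$,
\begin{equation}\label{tail}
\operatorname{Prob}(|\phi|>t)\le\kappa t^{-p},\qquad\kappa=\Bigl(\sum_{1\le k<P/2}\frac1k\Bigr)^{-1},
\end{equation}
and $\kappa\to0$ as $P\to\infty$. Let $G=\Z_P^d$ and $N=P^d$, and put
$$
Q(y)=y_1^2+\dots+y_d^2,\qquad\sigma=N^{-1/p}\,\phi\circ Q .
$$
Write $\mathbb E$ for the average over $y\in G$. By the evaluation of Gauss sums, the average of $\exp(2\pi i(kQ(y)+\omega\cdot y)/P)$ has modulus $N^{-1/2}$ whenever $k\ne0$. This has two consequences.

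First, $\phi$ has mean zero, so $\phi\circ Q$ has Fourier transform at most $BN^{1/2}$ in modulus, where $B$ depends only on $P$ and $p$. Hence, coordinate by coordinate,
\begin{equation}\label{flat}
\norm{\sigma*f}_p\le N^{1/p-1/2}\norm{\sigma*f}_2\le B\norm f_2 .
\end{equation}

Second, as $d\to\infty$, the law of $(Q(y-x),Q(y-x'))$ tends to the uniform law on $\Z_P^2$, uniformly in $x\ne x'$. Indeed, its Fourier coefficient at $(k,k')\ne0$ has modulus $N^{-1/2}$ if $k+k'\ne0$, and vanishes otherwise. In particular $\norm\sigma_p\to1$. Below, $o(1)$ refers to $d\to\infty$ with the other parameters fixed.

\emph{Lower estimate.} The operator $X\otimes I+Y\otimes C_\sigma$ maps $\delta_0a+\sigma b$ to
$$
\delta_0Xa+\sigma(Ya+Xb)+(\sigma*\sigma)Yb .
$$
We have $\sigma(0)=0$ and $\norm{\sigma*\sigma}_p\le B\norm\sigma_2=o(1)$. So its norm is at least $M-o(1)$.

\emph{Upper estimate.} Fix $\tau>0$. Let $f$ be a unit vector of $\ell^p(G;E)$ and let $A=\{x:\norm{f(x)}>\tau\}$. Since $|A|\le\tau^{-p}$, all terms $o(1)$ below are uniform in $f$. By \eqref{flat},
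$$
\norm{\sigma*(f1_{A^c})}_p\lesssim B\tau^{1-p/2}.
$$
For $x\in A$ put $Z_x(y)=\phi(Q(y-x))f(x)$ and $\Omega_x=\{\norm{Z_x}>1\}$. Then $\sigma*(f1_A)=N^{-1/p}\sum_{x\in A}Z_x$.

Each $Z_x1_{\Omega_x^c}$ is an odd function of $Q(y-x)$. So these variables are pairwise orthogonal up to $o(1)$. By \eqref{tail},
$$
\mathbb E\Bigl\Vert\sum_{x\in A}Z_x1_{\Omega_x^c}\Bigr\Vert^2\lesssim\sum_{x\in A}\int_0^12t\,\kappa\norm{f(x)}^pt^{-p}\,dt+o(1)\lesssim\kappa+o(1).
$$
Next let $\mu=\sum_{x\in A}1_{\Omega_x}$. Where $\mu\ge2$ we have $\mu^{p-1}\le2(\mu-1)$. So H\"older's inequality and \eqref{tail} give
$$
\mathbb E\Bigl\Vert1_{\{\mu\ge2\}}\sum_{x\in A}Z_x1_{\Omega_x}\Bigr\Vert^p\le2\sum_{x\ne x'}\mathbb E\bigl(\norm{Z_x}^p1_{\Omega_{x'}}\bigr)\le2\kappa+o(1).
$$
Define $h(y)=\sigma(y-x)f(x)$ if $y\notin A$ and $x$ is the only point of $A$ with $y\in\Omega_x$. Put $h(y)=0$ in all other cases. As $|A|/N=o(1)$, we have shown that
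\begin{equation}\label{approx}
\norm{\sigma*f-h}_p\lesssim B\tau^{1-p/2}+\kappa^{1/2}+o(1).
\end{equation}

The function $\Delta(a)=M^p\norm a^p-\norm{Xa}^p$ is nonnegative and $p$-homogeneous. For $y\notin A$, \eqref{twobytwo} gives
$$
\norm{Xf(y)+Yh(y)}^p\le M^p\norm{f(y)}^p+\Delta(h(y)).
$$
For $y\in A$, the left side equals $M^p\norm{f(y)}^p-\Delta(f(y))$. Moreover $\sum_y\Delta(h(y))\le\norm\sigma_p^p\sum_{x\in A}\Delta(f(x))$. Summing over $y$, we get $\norm{Xf+Yh}_p^p\le M^p+o(1)$. In view of \eqref{approx}, it now suffices to take $P$ large, then $\tau$ small, then $d$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fan}]
Take $U_1,\dots,U_n$ from Lemma \ref{model}, written as polynomials of degree at most one in each $\sh_i$. The column $f\mapsto(U_jf)_j$ has norm close to $1$. The row $(f_j)_j\mapsto\sum_jU_jf_j$ has norm at least $n^{1/p'}$, as one sees on $(x_j)_j$. In any one tensor factor, both have the form $X\otimes I+Y\otimes\sh$. By Lemma \ref{slot} we can replace $\sh_1,\dots,\sh_R$, one after another, by convolutions on finite groups, changing these two norms as little as we wish.

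After normalising, we obtain functions $u_j$ on a finite abelian group $G$ that satisfy \eqref{col} on $G$, and whose row has norm at least $(n-\eta/2)^{1/p'}$. Transposing the row, we find a unit vector $w\in\ell^{p'}(G)$ with $\sum_j\norm{u_j*\check w}_{p'}^{p'}\ge n-\eta/2$. Each term is at most $1$, since $\norm{u_j}_{\M_{p'}}=\norm{u_j}_{\M_p}\le1$. So there are unit vectors $v_j\in\ell^p(G)$ with $1-\eta/2\le\ip{u_j,v_j*w}\le1$.

We lift these functions to $\Z^d$, in the manner of \cite{Jod}. Write $G=\prod_{i\le d}\Z_{P_i}$, let $\pi\colon\Z^d\to G$ be the quotient map, and let $\pi_*$ denote summation over its fibres. Put $I_k=\prod_i[0,kP_i)$, $I=I_1$, and
$$
\tilde u_j=|G|^{-1}(u_j\circ\pi)\cdot(1_I*1_{-I}).
$$
Then $\pi_*\tilde u_j=u_j$, and for finitely supported $f,g_j$,
$$
\sum_j\ip{\tilde u_j,f*g_j}=\frac1{|G|}\sum_{z\in\Z^d}\sum_j\bigl\langle u_j,\pi_*(f1_{z+I})*\pi_*(g_j1_{-z-I})\bigr\rangle .
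$$
The map $\pi$ is injective on these boxes. So \eqref{col} on $G$ and H\"older's inequality in $z$ bound the sum by $\norm f_p(\sum_j\norm{g_j}_{p'}^{p'})^{1/p'}$. This is \eqref{col} for the $\tilde u_j$.

Finally, $\tilde v_j=k^{-d/p}(v_j\circ\pi)1_{I_k}$ and $\tilde w=k^{-d/p'}(w\circ\pi)1_{-I_k}$ are unit vectors. As $k\to\infty$, $\tilde v_j*\tilde w\to(v_j*w)\circ\pi$ pointwise, and hence $\ip{\tilde u_j,\tilde v_j*\tilde w}\to\ip{u_j,v_j*w}$.
\end{proof}

\section{Hankel operators on $L^p(\R_+)$ and their multipliers}

\begin{thm}\label{main}
Let $1<p\ne2<\infty$ and $C\ge0$. For $m\colon\R_+^*\to\C$, the following are equivalent.
\begin{itemize}
\item[(i)] $m$ is the symbol of a multiplier on $Hank_p(\R_+)$ with $\norm{T_m}\le C$.
\item[(ii)] $m$ is the symbol of a multiplier on $Hank_p(\R_+)$ with $\norm{T_m}_{p-cb}\le C$.
\item[(iii)] $m$ is continuous and satisfies \eqref{fact} for some measure space $\Omega$ and some functions $\alpha\in L^\infty(\R_+;L^p(\Omega))$, $\beta\in L^\infty(\R_+;L^{p'}(\Omega))$ with $\norm\alpha_\infty\norm\beta_\infty\le C$.
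\end{itemize}
\end{thm}

\begin{proof}
By Theorem \ref{ALZ}, (ii) and (iii) are equivalent, and they imply (i). Assume (i). Then $m$ is bounded and continuous. Let $s_i,t_j>0$ for $1\le i,j\le n$, let $[a_{ij}]$ be a contraction on $\ell^p_n$, and let $\xi\in\ell^p_n$ and $\zeta\in\ell^{p'}_n$ be unit vectors. By Theorem \ref{ALZ}(3), it is enough to prove that
\begin{equation}\label{goal}
\Bigl|\sum_{i,j}m(s_i+t_j)a_{ij}\xi_j\zeta_i\Bigr|\le C.
\end{equation}
By continuity we may assume that the $n^2$ numbers $s_i+t_j$ are distinct.

Fix $\eta>0$. Apply Proposition \ref{fan} with exponent $p$ to get $u_j,v_j,w$ on $\Z^d$, and with exponent $p'$ to get $u'_i,v'_i,w'$ on $\Z^{d'}$. On $\Gamma=\Z^d\times\Z^{d'}$ put
$$
u_{ij}=u_j\otimes u_i',\qquad f_j=v_j\otimes w',\qquad g_i=w\otimes v_i' .
$$
Then $\norm{f_j}_p=\norm{g_i}_{p'}=1$, and
$$
\gamma_{ij}:=\ip{u_{ij},f_j*g_i}=\ip{u_j,v_j*w}\ip{u_i',v_i'*w'}
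$$
is within $2\eta+\eta^2$ of $1$.

Fix an injective homomorphism $\lambda\colon\Gamma\to\R$, and let $\epsilon>0$ be small. Let $\mu_j$ and $\nu_i$ be the finitely supported measures on $\R$ obtained by pushing $u_j\otimes\delta_0$ and $\delta_0\otimes u_i'$ forward under $\epsilon\lambda$. Then
\begin{equation}\label{colR}
\sum_j\norm{\mu_j*f}_p^p\le\norm f_p^p,\qquad\sum_i\norm{\nu_i*g}_{p'}^{p'}\le\norm g_{p'}^{p'}
\end{equation}
on $L^p(\R)$ and $L^{p'}(\R)$. This is the transference argument of \cite{CW}. Apply \eqref{col} to $k\mapsto f(x+\epsilon\lambda(k,0))1_K(k)$, where $K\subset\Z^d$ is a cube. Then integrate in $x$, divide by $|K|$ and let $K$ grow. The second inequality is proved in the same way.

Consider the finitely supported measure
$$
c=\sum_{i,j}a_{ij}\,\delta_{s_i+t_j}*\nu_i*\mu_j ,
$$
which is carried by $\R_+^*$ when $\epsilon$ is small. For $f\in L^p(\R_+)$ and $g\in L^{p'}(\R_+)$,
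$$
\int f*g\,dc=\int_\R\sum_{i,j}a_{ij}\,(\mu_j*\check f)(x-t_j)\,(\nu_i*\check g)(-x-s_i)\,dx .
$$
We use $\norm{[a_{ij}]}\le1$ at each $x$, then H\"older's inequality and \eqref{colR}. This bounds the integral by $\norm f_p\norm g_{p'}$. Hence $|\int F\,dc|\le\norm F_{A_p(\R_+)}$ for all $F$. By (i) and Theorem \ref{ALZ}(2),
\begin{equation}\label{test}
\Bigl|\int m\cdot(f*g)\,dc\Bigr|\le C\norm f_p\norm g_{p'} .
\end{equation}

Let $\Sigma\subset\Gamma$ be a finite set containing the supports of all $f_j$, $g_i$, $u_{ij}$ and $f_j*g_i$. Let $\rho>0$ be smaller than all distances between distinct points of $\lambda(\Sigma)$. Define
$$
\tilde f_j=(\epsilon\rho)^{-1/p}\sum_kf_j(k)1_{\epsilon\lambda(k)+[0,\epsilon\rho]},\qquad
\tilde g_i=(\epsilon\rho)^{-1/p'}\sum_kg_i(k)1_{\epsilon\lambda(k)+[-\epsilon\rho,0]} .
$$
These are unit vectors of $L^p(\R)$ and $L^{p'}(\R)$, whose supports shrink to $0$ with $\epsilon$. Moreover $(\tilde f_j*\tilde g_i)(\epsilon\lambda(k))=(f_j*g_i)(k)$ for $k\in\Sigma$. For small $\epsilon$, the functions $f=\sum_j\xi_j\tau_{t_j}\tilde f_j$ and $g=\sum_i\zeta_i\tau_{s_i}\tilde g_i$ are unit vectors supported in $\R_+$. Since the $s_i+t_j$ are distinct, for small $\epsilon$ we have
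$$
\int m\cdot(f*g)\,dc=\sum_{i,j}a_{ij}\xi_j\zeta_i\sum_{k\in\Sigma}m\bigl(s_i+t_j+\epsilon\lambda(k)\bigr)\,u_{ij}(k)\,(f_j*g_i)(k).
$$
As $\epsilon\to0$, this tends to $\sum_{i,j}m(s_i+t_j)a_{ij}\xi_j\zeta_i\gamma_{ij}$. Using \eqref{test} and letting $\eta\to0$, we obtain \eqref{goal}.
\end{proof}

We turn to $p=2$. The transform $\hat h(u)=\int h(x)e^{-iux}dx$ identifies $H^1(\R)$ with $A_2(\R_+)$; see \cite[Remark 4.2]{ALZ2}. So the multipliers of $Hank_2(\R_+)$ and the Fourier multipliers of $H^1(\R)$ have the same symbols and the same norms.

\begin{thm}\label{two}
For $m\colon\R_+^*\to\C$, the following are equivalent.
\begin{itemize}
\item[(i)] $m$ is the symbol of a multiplier on $Hank_2(\R_+)$.
\item[(ii)] $m$ is continuous, and there is $C\ge0$ with the following property. For every $r>0$ there are $\alpha\in L^\infty((r,\infty);\ell^2)$ and $\beta\in L^\infty((0,r);\ell^2)$ with $\norm\alpha_\infty\norm\beta_\infty\le C$ and
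$$
m(s+t)=\ip{\alpha(s),\beta(t)}\qquad\text{for a.e. }s>r>t>0 .
$$
\end{itemize}
The least such $C$ is equivalent to $\norm{T_m}$, with absolute constants.
\end{thm}

\begin{proof}
Assume (i), and let $S$ be the Fourier multiplier of $H^1(\R)$ with symbol $m$. Dilating $m$ does not change $\norm S$, so we may take $r=1$. Fix a Schwartz function $\varphi$ such that $\hat\varphi=1$ on $[0,2]$ and $\hat\varphi$ is supported in $[-1,3]$. For integers $l\ge1$, put $\varphi_l(x)=e^{ilx}\varphi(x)\in H^1(\R)$ and $\mu_l=S\varphi_l$. With random signs $\epsilon_l$, Khintchine's inequality gives
$$
\Bigl\Vert\Bigl(\sum_l|a_l\mu_l|^2\Bigr)^{1/2}\Bigr\Vert_1\le\sqrt2\,\norm S\;\mathbb E\Bigl\Vert\sum_l\epsilon_la_l\varphi_l\Bigr\Vert_1\le C\norm a_2,
$$
where $C=\sqrt2\norm S\norm\varphi_1$. Let $\nu$ be the density given by Maurey's theorem. For $l\le s<l+1$ and $0<t<1$,
$$
m(s+t)=\hat\mu_l(s+t)=\int_\R\bigl(\mu_l(x)\nu(x)^{-1/2}e^{-isx}\bigr)\bigl(\nu(x)^{1/2}e^{-itx}\bigr)\,dx .
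$$
The two factors have norms at most $C$ and $1$ in $L^2(\R)\simeq\ell^2$, and are piecewise continuous in $s$ and $t$. This proves (ii).

Assume (ii). If $f\in L^2(0,r)$ and $g\in L^2(r,\infty)$, then $m\cdot(f*g)=\sum_k(\beta_kf)*(\alpha_kg)$, where $\alpha_k,\beta_k$ are the coordinates of $\alpha,\beta$. This holds almost everywhere by Fubini's theorem, and everywhere on $\R_+^*$ by continuity. By the Cauchy--Schwarz inequality,
\begin{equation}\label{local}
\norm{m\cdot(f*g)}_{A_2(\R_+)}\le C\norm f_2\norm g_2 .
\end{equation}
Since $f*g=\tau_{-r}f*\tau_rg$, \eqref{local} also holds for $f\in L^2(r,2r)$ and every $g\in L^2(\R_+)$. The sum $\sum_{k\in\Z}\norm{e_z1_{(2^k,2^{k+1})}}_2$ is at most an absolute constant $C_0$. Hence
$$
\norm{m\cdot(e_z*g)}_{A_2(\R_+)}\le C_0C\norm g_2,\qquad\operatorname{Re}z>0,\ g\in L^2(\R_+).
$$
By \eqref{bonsall}, Theorem \ref{ALZ}(1) and the Hahn--Banach theorem, the closed absolutely convex hull of $\{e_z*g:\norm g_2\le1\}$ contains the ball of radius $1/C_1$ in $A_2(\R_+)$. So every $F\in A_2(\R_+)$ is a sum $\sum_ke_{z_k}*g_k$ with $\sum_k\norm{g_k}_2\le2C_1\norm F$. Therefore $\norm{mF}\le2C_0C_1C\norm F$.
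\end{proof}

\begin{rem}
The function $m(u)=u^i$ is a Fourier multiplier of $H^1(\R)$; see \cite[Chapter VII]{Stein}. It does not satisfy \eqref{fact} for any $1<p<\infty$. Otherwise let $x_k$ be the mean of $\alpha$ over $e^{2\pi k}+[0,1]$, and $y_l$ the mean of $\beta$ over $e^{2\pi l+\pi}+[0,1]$. Then $\lim_k\ip{x_k,y_l}=1$ and $\lim_l\ip{x_k,y_l}=-1$, which is impossible for bounded sequences in reflexive spaces. So Theorem \ref{main} is false for $p=2$. It also follows that $u^i$ is the symbol of a multiplier on $Hank_p(\R_+)$ only when $p=2$.
\end{rem}

We end with the half-line version of Theorem \ref{nehari}. For $S\in\M_p(\R)$, put $H_Sf=(S\check f)|_{\R_+}$. The map $S\mapsto H_S$ is the adjoint of the inclusion $A_p(\R_+)\subset A_p(\R)$. Its range is $w^*$-dense in $Hank_p(\R_+)$, and for $p=2$ it is onto.

\begin{thm}\label{nehariR}
Let $1<p\ne2<\infty$.
\begin{itemize}
\item[(1)] For $R\ge2$, let $K$ be the least constant such that $\norm F_{A_p(\R_+)}\le K\norm F_{A_p(\R)}$ for all $F\in A_p(\R)$ supported in $[1,R]$. Then $\kappa_p'\log R\le K\le2\log(3R)$, where $\kappa_p'>0$ depends only on $p$.
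\item[(2)] The set $\{H_S:S\in\M_p(\R)\}$ is not norm dense in $Hank_p(\R_+)$.
\end{itemize}
\end{thm}

\begin{proof}
We may assume $p<2$. The functions $\Lambda_r=r^{-1}1_{[0,r]}*1_{[r,2r]}$ lie in the unit ball of $A_p(\R_+)$. For $1\le x\le R$ we have $\int_{1/3}^R\Lambda_r(x)\,dr/r=\log(27/16)>1/2$. So some $\Theta$ of norm at most $2\log(3R)$ in $A_p(\R_+)$ equals $1$ on $[1,R]$. The upper bound follows from \eqref{ideal}.

Take $c=\sum_kc_k$ and $F_n$ from Lemma \ref{example}, and let $T=\sum_xc(x)\theta_{x+1}$. On $L^p(\R_+)=\ell^p(L^p(0,1))$, this is the tensor product of $H_c$ with the reflection of $(0,1)$. Thus $T\in Hank_p(\R_+)$. Put
$$
\tilde F_n=\sum_{x\ge1}F_n(x)\,1_{[x,x+1]}*1_{[0,1]} .
$$
This function is supported in $[1,20^n+2]$. Replacing sequences by step functions, we see that $\norm{\tilde F_n}_{A_p(\R)}\le\norm{F_n-\delta_0}_{A_p(\Z)}\le2$. Since $\ip{T,\tilde F_n}=\ip{c,F_n}\ge\varepsilon n/2$ and $K\ge1$, the lower bound follows.

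Finally, for $S\in\M_p(\R)$, the upper bound in (1) gives
$$
\varepsilon n/2-2\norm S\le|\ip{T-H_S,\tilde F_n}|\le4\log\bigl(3(20^n+2)\bigr)\norm{T-H_S}.
$$
Letting $n\to\infty$, we get $\norm{T-H_S}\ge\varepsilon/(8\log20)$.
\end{proof}

\end{document}
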